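\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Gf}{\mathcal{G}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\Vf}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of generic shadowing]{A short proof of the genericity of the shadowing property for conservative homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guihéneuf and Lefeuvre showed that a generic homeomorphism, conservative or not, of a compact connected topological manifold of dimension at least two has the shadowing and periodic shadowing properties. We give a short proof of their theorem. The perturbation consists in moving finitely many points and composing with an explicit saddle. The shadowing orbits, periodic or not, are then fixed points of an explicit map of a product of intervals. The annulus theorem, transverse foliations and the theory of Markovian intersections are not needed.
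\end{abstract}

\maketitle

\section{Introduction}

A computed trajectory carries a small error at every step, and one would like some true trajectory to stay near it forever. The shadowing property says that this is so. It is classically a consequence of hyperbolicity, yet it also holds for most homeomorphisms of a manifold, even when a measure has to be preserved. The purpose of this note is to show that this fact has a short and explicit proof.

\subsection{General set-up}

Let $M$ be a compact connected topological manifold of dimension $n\geq 2$, possibly with boundary, and let $\dist$ be a distance defining its topology. A Borel probability measure is \emph{good} if it has no atoms, is positive on nonempty open sets and vanishes on the boundary. We fix a good measure $\mu$ on $M$. The letter $\Ho$ stands either for the group $\Ho(M)$ of all homeomorphisms of $M$ (the \emph{dissipative} case) or for the subgroup $\Ho(M,\mu)$ of those preserving $\mu$ (the \emph{conservative} case).

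We equip $\Ho$ with the distance $d(f,g)=\max_x\dist(f(x),g(x))$. It is then a topological group. It is also a Baire space, since the distance $d(f,g)+d(f^{-1},g^{-1})$ is complete and gives the same topology. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of $\Ho$.

\subsection{The shadowing property}

\begin{definition}
Let $f\in\Ho$. A sequence $(x_k)_{k\in\Z}$ in $M$ is a \emph{$\delta$-pseudo orbit} of $f$ if $\dist(f(x_k),x_{k+1})<\delta$ for all $k$. It is \emph{$\varepsilon$-shadowed} by a point $y$ if $\dist(f^k(y),x_k)<\varepsilon$ for all $k$.
\end{definition}

\begin{definition}
A homeomorphism $f\in\Ho$ has the \emph{special shadowing property} if for every $\varepsilon>0$ there is $\delta>0$ such that:
\begin{itemize}
\item (\emph{shadowing}) every $\delta$-pseudo orbit is $\varepsilon$-shadowed by some point;
\item (\emph{periodic shadowing}) for every $N\geq1$, every $\delta$-pseudo orbit satisfying $x_{k+N}=x_k$ for all $k$ is $\varepsilon$-shadowed by a periodic point of least period $N$.
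\end{itemize}
\end{definition}

We ask for least period $N$, and not only for $f^N(y)=y$, in order to cover both readings of the words ``same period'' in \cite{GL}.

\subsection{Main result}

We give a new proof of the main theorem of P.-A.~Guihéneuf and T.~Lefeuvre \cite[Theorem 1.3]{GL}, in its full generality.

\begin{theorem}\label{th:main}
In both $\Ho(M)$ and $\Ho(M,\mu)$, the special shadowing property is generic.
\end{theorem}

The proof rests on classical results only: the homeomorphic measures theorem of Oxtoby and Ulam, Brown's mapping theorem, and Brouwer's theorems on fixed points and invariance of domain. All of them also underlie \cite{GL}. Everything else is proved below.

In the dissipative case, generic shadowing was obtained by K.~Yano \cite{Ya} on the circle, by K.~Odani \cite{Od} in dimension at most $3$, and by S.~Yu.~Pilyugin and O.~B.~Plamenevskaya \cite{PP} on closed smooth manifolds. P.~Kościelniak \cite{Ko} treated shadowing and periodic shadowing on manifolds with a triangulation or a handle decomposition. Arbitrary topological manifolds and the conservative case were reached in \cite{GL}, where the generic specification and average shadowing properties of conservative homeomorphisms are derived as corollaries. Later work deals with non-invertible maps of one-dimensional spaces, see for instance \cite{BCOT,MS}. We know of no other proof of Theorem \ref{th:main} than that of \cite{GL}.

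The framework of our proof is taken from \cite{GL}, which follows the strategy of \cite{Ko}: one cuts $M$ into small cubes, perturbs inside the cubes, and realises every possible itinerary by an orbit. In particular, Lemmas \ref{lem:clean} and \ref{lem:sp} below correspond to the first and last steps of \cite{GL}. What changes is the central step. In \cite{GL}, the map is made affine near finitely many points, by a local modification lemma which depends on the annulus theorem. This creates transverse intersections of foliations. Curves and hypersurfaces are then threaded through these intersections and thickened to equal volumes, and conservative homeomorphisms are chosen which send a cube onto each thickening. Finally, the robustness, the composition and the fixed points of the resulting Markovian intersections are obtained from the degree-theoretic results of P.~Zgliczyński and M.~Gidea \cite{ZG}. Here all of this is replaced by Lemmas \ref{lem:saddle} and \ref{lem:fp}, each proved by one formula.

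The ingredients have precedents. Lemma \ref{lem:points} is a standard fact going back to \cite{OU}. Lemma \ref{lem:fp} is an elementary instance of the principle that chains of covering relations carry orbits \cite{ZG}; for one expanding direction and the link with the Poincaré--Miranda theorem, see M.~Pireddu and F.~Zanolin \cite{PZ}. Its proof uses the usual truncation by which that theorem is deduced from Brouwer's. Solving for a whole orbit at once when a parameter is extreme is the idea of the anti-integrable limit of S.~Aubry and G.~Abramovici \cite{AA}. Lastly, E.~Akin \cite{Ak} had already removed the annulus theorem from a related result, the generic density of periodic points.

\subsection{Reading guide}

Given a subdivision of $M$ into small cubes, draw an arrow $i\to j$ when the image of the $i$-th cube meets the $j$-th one. Pseudo orbits follow paths of this graph, so it suffices to realise all paths by orbits, in a robust way. We do so by two perturbations. Both preserve every cube, and therefore create no new arrow.
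\begin{enumerate}
\item For each arrow $i\to j$, take a short segment of the first coordinate axis of the $i$-th cube which is mapped into the $j$-th cube. Move the two ends of its image to opposite sides of the hyperplane where the first coordinate vanishes. The rest of this arc may be wild, and we never straighten it.
\item In every cube, compose with a strong saddle, which expands the axis and contracts the hyperplane. The signs arranged in (1) are then enough to solve the equations of an orbit along any path.
\end{enumerate}
Section 2 contains the tools, Section 3 the proof, and Section 4 some comments.

\section{Toolbox}

We write $Q=(-1,1)^n$ and $Q_r=(-1+r,1-r)^n$ for $0<r<1$. Points of $\R^n$ are written $z=(u,v)$ with $u\in\R$ and $v\in\R^{n-1}$, and the line $\{v=0\}$ is called the \emph{axis}.

\subsection{Perturbation lemmas}

For an open set $W\subset M\setminus\partial M$, let $\Gf(W)$ be the group of $\mu$-preserving homeomorphisms of $M$ which are the identity outside some compact subset of $W$. It is a subgroup of $\Ho$ in both cases. Its elements will be built in charts provided by the following result (\cite[Theorem 2]{OU}, see also \cite[Appendix 2]{AP}).

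\begin{theorem}[Oxtoby--Ulam]\label{th:ou}
Every good measure on $[-1,1]^n$ is sent to the normalised Lebesgue measure by some homeomorphism of $[-1,1]^n$ fixing the boundary.
\end{theorem}

Call \emph{cell} an open subset $U$ of $M\setminus\partial M$ homeomorphic to $Q$. A \emph{volume chart} of $U$ is a homeomorphism $\alpha:U\to Q$ sending $\mu|_U$ to a multiple of the Lebesgue measure. Every cell has one. Indeed, any homeomorphism $U\to Q$ sends $\mu|_U/\mu(U)$ to a measure which is good when regarded on $[-1,1]^n$, and Theorem \ref{th:ou} applies. If $S$ is a compactly supported volume-preserving homeomorphism of $Q$, then $\alpha^{-1}S\alpha$, extended by the identity, belongs to $\Gf(U)$.

\begin{lemma}[Moving points]\label{lem:points}
Let $W\subset M\setminus\partial M$ be open and connected, and let $(p_1,\dots,p_t)$ and $(q_1,\dots,q_t)$ be two lists, each made of distinct points of $W$. Then some $h\in\Gf(W)$ satisfies $h(p_l)=q_l$ for all $l$.
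\end{lemma}

\begin{proof}
Let $p\in W$, and work in a volume chart of a cell $U$ with $p\in U\subset W$. If $q\neq p$ is close to $p$, some closed ball in $Q$ centred at their midpoint contains both points in its interior. Fix a plane containing the direction $q-p$. Rotate each concentric sphere parallel to this plane, by an angle depending continuously on the radius, equal to $\pi$ on the sphere through $p$ and to $0$ outside the ball. This preserves volume and sends $p$ to $q$. So the orbits of $\Gf(W)$ in $W$ are open, and by connectedness there is only one. This is the case $t=1$.

Once $p_1,\dots,p_{t-1}$ have been sent to $q_1,\dots,q_{t-1}$, apply the case $t=1$ in $W\setminus\{q_1,\dots,q_{t-1}\}$, which is connected because $n\geq2$.
\end{proof}

\begin{lemma}[Saddle]\label{lem:saddle}
Let $0<r<1$ and $L_r(u,v)=(r^{1-n}u,\,rv)$. There is a compactly supported volume-preserving homeomorphism $S_r$ of $Q$ such that $S_r(z)=L_r(z)$ whenever $z$ and $L_r(z)$ both lie in $Q_r$.
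\end{lemma}

\begin{proof}
Take a smooth function $\rho$ with compact support in $Q$ and equal to $1$ on $Q_r$. Put $\psi_l(z)=\rho(z)z_1z_l$ and
\[
X=\sum_{l=2}^n\Big(\frac{\partial\psi_l}{\partial z_l}\,\frac{\partial}{\partial z_1}-\frac{\partial\psi_l}{\partial z_1}\,\frac{\partial}{\partial z_l}\Big).
\]
This vector field is compactly supported and divergence free. Let $S_r$ be its flow at time $\log(1/r)$. On $Q_r$, the field $X$ equals the linear field $((n-1)u,-v)$, whose flow at that time is $L_r$. Every coordinate is monotone along a trajectory of the linear field. Hence a piece of such a trajectory with both ends in $Q_r$ stays in $Q_r$, and is a piece of trajectory of $X$.
\end{proof}

\subsection{Dyadic subdivision}

The next result is due to M.~Brown \cite{Br}; see \cite[Chapter 9 and Appendix 2]{AP} for a version allowing a boundary.

\begin{theorem}[Brown]\label{th:brown}
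There is a continuous surjection $\phi:[0,1]^n\to M$ which is injective on $(0,1)^n$.
\end{theorem}

Fix such a map. The \emph{dyadic subdivision} $\Df_m$ consists of the images $U_i$ under $\phi$ of the open dyadic cubes of side $2^{-m}$. By invariance of domain, the $U_i$ are pairwise disjoint cells. Their closures $C_i$ cover $M$, and $\chi_m=\max_i\diam C_i$ tends to $0$ by uniform continuity of $\phi$.

Let $\Gf_m$ be the group generated by the groups $\Gf(U_i)$. An element $h\in\Gf_m$ preserves every $U_i$, hence every $C_i$. Thus, for all $f\in\Ho$ and all $i,j$,
\begin{equation}\label{eq:inside}
d(hf,f)\leq\chi_m\qquad\text{and}\qquad hf(C_i)\cap C_j=h\big(f(C_i)\cap C_j\big).
\end{equation}

\begin{lemma}\label{lem:clean}
Fix $m$. For $f$ in a dense subset of $\Ho$, every pair $(i,j)$ satisfies
\begin{equation}\label{eq:clean}
f(C_i)\cap C_j=\emptyset\qquad\text{or}\qquad f(U_i)\cap U_j\neq\emptyset.
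\end{equation}
\end{lemma}

\begin{proof}
There are finitely many pairs and \eqref{eq:clean} is an open condition, so it is enough to prove density for one pair. Suppose that $y\in f(C_i)\cap C_j$. Take a small open ball or half-ball around $y$ in a chart, and remove $\partial M$ from it. The resulting connected open set $W$ meets both $f(U_i)$ and $U_j$. By Lemma \ref{lem:points}, some $h\in\Gf(W)$ sends a point of $f(U_i)$ into $U_j$. Then $hf$ satisfies \eqref{eq:clean}, and $d(hf,f)\leq\diam W$ is as small as we wish.
\end{proof}

\subsection{Crossing maps}

From now on, $\Lambda$ denotes either $\Z$ or $\Z/N\Z$ with $N\geq1$. This lets us treat arbitrary and periodic sequences together.

\begin{definition}
An \emph{$r$-box} is a set $B=[a,b]\times[-r,r]^{n-1}$ with $a<b$ which is contained in $Q_r$. A continuous map $F=(F^u,F^v):B\to\R\times\R^{n-1}$ is \emph{$r$-crossing} if
\[
F(B)\subset Q_r,\qquad F^u<-r\ \text{ on }\{u=a\},\qquad F^u>r\ \text{ on }\{u=b\}.
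\]
\end{definition}

We shall use that every continuous self-map of a finite or countable product of compact intervals has a fixed point. The finite case is Brouwer's theorem. For the countable case, freeze all but the first $l$ coordinates, apply Brouwer's theorem to these, and take a limit point as $l\to\infty$.

\begin{lemma}\label{lem:fp}
For each $k\in\Lambda$, let $F_k$ be an $r$-crossing map defined on an $r$-box $B_k$. Then there are points $z_k\in B_k$ such that $z_{k+1}=S_r(F_k(z_k))$ for all $k\in\Lambda$.
\end{lemma}

\begin{proof}
Write $B_k=[a_k,b_k]\times[-r,r]^{n-1}$, and let $P_k:\R\to[a_k,b_k]$ be the nearest point map. For a sequence of points $z_k=(u_k,v_k)\in B_k$, set
\[
(Tz)_k=\Big(P_k\big(u_k-F_k^u(z_k)+r^{n-1}u_{k+1}\big),\ \ rF_{k-1}^v(z_{k-1})\Big).
\]
Since the maps $F_k$ take values in $Q$, this defines a continuous self-map $T$ of $\prod_{k\in\Lambda}B_k$. Let $z$ be a fixed point of $T$.

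Note that $|r^{n-1}u_{k+1}|<r$. If $u_k=b_k$, then $F_k^u(z_k)>r$, so the argument of $P_k$ is smaller than $b_k$, and so is its value. This contradicts $Tz=z$. The case $u_k=a_k$ is excluded in the same way. Hence $a_k<u_k<b_k$, and the only preimage of $u_k$ under $P_k$ is $u_k$ itself. The equation $Tz=z$ now reads
\[
F_k^u(z_k)=r^{n-1}u_{k+1},\qquad v_{k+1}=rF_k^v(z_k),
\]
that is, $z_{k+1}=L_r(F_k(z_k))$. Both $F_k(z_k)$ and $z_{k+1}$ lie in $Q_r$, so Lemma \ref{lem:saddle} allows us to replace $L_r$ by $S_r$.
\end{proof}

\section{Proof of main theorem}

Given $f\in\Ho$ and the subdivision $\Df_m$, call a sequence of indices $(i_k)_{k\in\Lambda}$ \emph{admissible} if $f(C_{i_k})\cap C_{i_{k+1}}\neq\emptyset$ for all $k$. Say that $f$ is \emph{$m$-faithful} if, for every $\Lambda$ and every admissible sequence, there are points $y_k\in C_{i_k}$ with $f(y_k)=y_{k+1}$ for all $k\in\Lambda$, and with $y_0$ of least period $N$ when $\Lambda=\Z/N\Z$. Set
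\[
A_\varepsilon=\{f\in\Ho\mid f\text{ is $m$-faithful for some $m$ with }\chi_m<\varepsilon\}.
\]
By Baire's theorem, Theorem \ref{th:main} is a consequence of the next two lemmas.

\begin{lemma}\label{lem:od}
For every $\varepsilon>0$, the interior of $A_\varepsilon$ is dense in $\Ho$.
\end{lemma}

\begin{lemma}\label{lem:sp}
Every element of $\bigcap_{p\geq1}A_{1/p}$ has the special shadowing property.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:od}]
Let $f_0\in\Ho$ and $0<\kappa<\varepsilon$. Choose $m$ with $\chi_m<\kappa$. By Lemma \ref{lem:clean}, choose $f$ satisfying \eqref{eq:clean} for all pairs, with $d(f,f_0)<\kappa$. Whenever $f(U_i)\cap U_j\neq\emptyset$, draw two arrows from $i$ to $j$, a red one and a blue one. (The colours serve only to control least periods.)

\smallskip
\emph{Segments.} For each arrow $e:i\to j$, pick a point $p_e$ in the nonempty open set $U_i\cap f^{-1}(U_j)$, all these points being distinct. Composing a volume chart of $U_i$ with a map given by Lemma \ref{lem:points}, we get a volume chart $\alpha_i$ in which all the points $p_e\in U_i$ lie on the axis. Around the points $\alpha_i(p_e)$, choose segments $J_e=[a_e,b_e]\times\{0\}\subset Q$ with $a_e<b_e$, so short that the arcs $\alpha_i^{-1}(J_e)$ are pairwise disjoint and $f(\alpha_i^{-1}(J_e))\subset U_j$.

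The ends of the arcs $f(\alpha_i^{-1}(J_e))$ are all distinct. Applying Lemma \ref{lem:points} in each cell $U_j$, we therefore find $h\in\Gf_m$ such that, for every arrow $e:i\to j$, the first coordinate of $\alpha_j\,hf\,\alpha_i^{-1}$ is negative at $(a_e,0)$ and positive at $(b_e,0)$.

\smallskip
\emph{An open set.} Take $r>0$ small enough for the sets $B_e=[a_e,b_e]\times[-r,r]^{n-1}$ to be $r$-boxes. Their copies $\alpha_i^{-1}(B_e)$ in $M$ are pairwise disjoint. Let $\Vf$ be the set of all $g\in\Ho$ such that:
\begin{itemize}
\item[(a)] $g(C_i)\cap C_j=\emptyset$ if there is no arrow from $i$ to $j$;
\item[(b)] for each arrow $e:i\to j$, we have $g(\alpha_i^{-1}(B_e))\subset U_j$, and the map $\alpha_j\,g\,\alpha_i^{-1}$ is $r$-crossing on $B_e$.
\end{itemize}
These conditions ask that finitely many compact sets be mapped into given open sets, so $\Vf$ is open. The map $hf$ satisfies (a) by \eqref{eq:clean} and \eqref{eq:inside}. It satisfies (b) for all small $r$, by continuity and the choice of $h$, since $B_e$ shrinks to $J_e$ and $Q_r$ increases to $Q$ as $r\to0$. Fix such an $r$.

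\smallskip
\emph{The saddle.} Let $s\in\Gf_m$ be equal to $\alpha_i^{-1}S_r\alpha_i$ on each $U_i$. The set $s\Vf$ is open and contains $shf$, and $d(shf,f_0)<2\kappa$ by \eqref{eq:inside}. It remains to check that $sg$ is $m$-faithful for every $g\in\Vf$.

Let $(i_k)_{k\in\Lambda}$ be admissible for $sg$. By \eqref{eq:inside} and (a), there are arrows from $i_k$ to $i_{k+1}$ for every $k$. Let $e_k$ be the red one if $k=0$, and the blue one for all other $k\in\Lambda$. By (b), Lemma \ref{lem:fp} applies to the maps $F_k=\alpha_{i_{k+1}}\,g\,\alpha_{i_k}^{-1}$ on the boxes $B_{e_k}$, and gives points $z_k\in B_{e_k}$. The points $y_k=\alpha_{i_k}^{-1}(z_k)\in U_{i_k}$ then satisfy
\[
sg(y_k)=\alpha_{i_{k+1}}^{-1}\big(S_r(F_k(z_k))\big)=y_{k+1}.
\]
Among them, only $y_0$ lies in the box of a red arrow. So $y_0$ has least period $N$ when $\Lambda=\Z/N\Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sp}]
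Let $f$ be in this intersection and let $\varepsilon>0$. Then $f$ is $m$-faithful for some $m$ with $\chi_m<\varepsilon$. By compactness, there is $\delta>0$ such that $\dist(f(C_i),C_j)\geq\delta$ whenever $f(C_i)\cap C_j=\emptyset$.

Consider a $\delta$-pseudo orbit $(x_k)_{k\in\Lambda}$, where $\Lambda=\Z/N\Z$ if it is $N$-periodic and $\Lambda=\Z$ in general. Choose indices $i_k$ with $x_k\in C_{i_k}$. By the choice of $\delta$, the sequence $(i_k)_{k\in\Lambda}$ is admissible. The orbit $(y_k)$ given by faithfulness satisfies $\dist(y_k,x_k)\leq\chi_m<\varepsilon$ for all $k$, and has least period $N$ in the periodic case.
\end{proof}

\section{Remarks}

\begin{itemize}
\item The images of the boxes never have to be straightened, because the crossing condition only constrains two opposite faces, and for thin boxes this comes down to the position of two points. The saddle takes care of the $n-1$ remaining directions. This is why the annulus theorem disappears.

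\item Since $S_r$ preserves volume, the points leaving $Q_r$ must return somewhere, and we have no control on them. None is needed: Lemma \ref{lem:fp} solves the equations for the linear map $L_r$, and the solution lies where $S_r$ and $L_r$ agree.

\item All perturbations are left compositions with elements of $\Gf(M\setminus\partial M)$. The proof therefore applies unchanged to any closed subset of $\Ho(M)$ which is invariant under these compositions. An example is the set of homeomorphisms, or of conservative homeomorphisms, with a prescribed restriction to $\partial M$.
\end{itemize}

\end{document}
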